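\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rt}{\vec{\bullet}}
\newcommand{\Lt}{\reflectbox{\ensuremath{\vec{\bullet}}}}
\newcommand{\Bl}{\dot{\bullet}}

\title[A short proof for coalescing ballistic annihilation]{A short proof of the phase transition in three-velocity coalescing ballistic annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In three-velocity coalescing ballistic annihilation, stationary and moving particles on the line collide and then either vanish or merge. Benitez, Junge, Lyu, Redman, and Reeves found the critical density and the survival probability of stationary particles for a three-parameter family of collision rules. We give a short, self-contained proof of their theorem. It rests on an exact identity for a system with a geometric number of particles. One side of the identity is positive, and this sign locates the phase transition.
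\end{abstract}

\maketitle

\section{Introduction}

\emph{Ballistic annihilation} is a system of particles that start from random points of the line, travel at constant velocities, and destroy one another on contact. In the symmetric three-velocity version (BA), each particle is independently a stationary \emph{blockade} with probability $p$, and is otherwise equally likely to be a \emph{left} or \emph{right arrow} moving at unit speed.

Physicists predicted that blockades survive precisely when $p>1/4$ \cite{DRFP,KRL}, and Haslegrave, Sidoravicius, and Tournier proved it \cite{HST}. Benitez, Junge, Lyu, Redman, and Reeves extended the result to systems in which collisions can produce new particles \cite{BJLRR}. Further variants were treated in \cite{JORR,ADJLPR}. These proofs first find an equation for the probability that the origin is visited, and must then decide which root is the right one. No monotone coupling in $p$ is known, so the second step is done by proving regularity in $p$. Here we prove the main theorem of \cite{BJLRR} by a single calculation at a fixed value of $p$, which gives both the equation and the root.

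\subsection{Notation and key quantities}

Let $0=x_0<x_1<x_2<\cdots$ have independent spacings with a common atomless law on $(0,\infty)$. For $k\geq 1$, the particle $\bullet_k$ starts at $x_k$, with a type chosen independently of the positions. We write $\Bl_k$, $\Lt_k$, or $\Rt_k$ when it is a blockade, a left arrow, or a right arrow. The quantity of interest is
\[
q=q(p):=\P(\text{some particle visits }0).
\]
In the system on the whole line, a blockade at the origin survives with probability $\theta=(1-q)^2$. When $\inf\{p\colon q(p)<1\}$ and $\sup\{p\colon q(p)=1\}$ agree, their common value is called $p_c$.

\subsection{Coalescing ballistic annihilation}

Let $0\leq a,b,\alpha<1$ with $a+b\leq 1$, and put $c=1-a-b$. In \emph{three-parameter coalescing ballistic annihilation} (TCBA), collisions are resolved independently as follows.
\begin{itemize}
\item Two arrows that meet are replaced by a left arrow, a right arrow, a blockade, or nothing, with probabilities $a/2$, $a/2$, $b$, and $c$.
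\item An arrow that meets a blockade destroys it. The arrow continues with probability $\alpha$ and is otherwise destroyed too.
\end{itemize}
An arrow leaving a collision is identified with the incoming arrow of the same direction. Taking $a=b=\alpha=0$ gives BA.

\begin{theorem}[\cite{BJLRR}]\label{thm:main}
For every TCBA, $p_c$ exists and equals
\begin{equation}\label{eq:pc}
p_*:=\frac{1-b(1-\alpha)}{4-3\alpha-(a+b)(1-\alpha)}.
\end{equation}
More precisely, $q(p)=1$ for $p\leq p_*$, while for $p>p_*$,
\begin{equation}\label{eq:q}
q(p)=\frac{\sqrt{(1-\alpha)\bigl(b(1-p)^2-p(a(1-p)+p\alpha-1)\bigr)}-p(1-\alpha)}{(1-\alpha)\bigl((1-a)p+b(1-p)\bigr)}<1.
\end{equation}
\end{theorem}

\subsection{Proof methods}

We first reduce to $\alpha=0$ by erasing the blockades that would not stop an arrow. We then keep only the first $N$ particles, where $\P(N\geq n)=z^n$, and let $f$ be the probability that one of them visits the origin. Two partitions according to the fate of $\bullet_1$ give
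\begin{equation}\label{eq:id}
1-bf^2-pz(1+2f+cf^2)=\frac{1-z}{(1-f)^2}\,(1+cf^2+2bf^3).
\end{equation}
As $z\uparrow1$ we have $f\uparrow q$, and the left side tends to $g(q)$ for an explicit quadratic $g$. If $q<1$, then the right side tends to zero, so $g(q)=0$. This is the dichotomy found in \cite{BJLRR}. But the right side is also positive, so $g(q)\geq0$ in all cases. Since $g(1)<0$ for $p>p_*$, this rules out $q=1$.

The sign of \eqref{eq:id} takes the place of the superadditivity lemma, the finite-interval survival criterion, and the connectedness argument of \cite{BJLRR}. Working in a finite system also removes the need for the mass transport principle and for the ergodic argument that all arrows are destroyed. Instead, the probability that $\Rt_1$ survives is computed exactly, by reflection.

Several ingredients come from earlier work. Partitioning on $\bullet_1$, renewal behind an arrow, and the symmetry giving the factor $1/2$ in \eqref{eq:s} are from \cite{HST}. Our segments resemble the skyline shapes of \cite{HST,HT}. Formulas \eqref{eq:r} and \eqref{eq:s} and the partitions in Lemma~\ref{lem:partition} are finite versions of those in \cite{BJLRR}. The function $f$ is the generating function of the index of the first visitor to the origin, and for BA, \eqref{eq:id} is a rearrangement of the quartic equation in \cite[Theorem 2]{HST}. The authors of \cite{HST} point out that their quartic by itself determines $q$, although their main proof is topological. For TCBA, Cruzado Padr\'o, Junge, and Reeves \cite{CJR} studied this generating function through an implicit recursion, in order to show that it does not depend on the spacing law. What we add is the reduction to $\alpha=0$, the signed identity \eqref{eq:id}, and its short derivation. No result from these papers is assumed.

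\subsection{Determining reactions}

It is convenient to sample all reactions in advance. Each pair $j<k$ receives an independent instruction giving the outcome if $\Rt_j$ meets $\Lt_k$. A blockade takes part in at most one collision, so we decide the outcome of that collision when the blockade appears. Namely, each original or generated blockade is independently declared \emph{inert} with probability $\alpha$, meaning that the arrow that meets it continues.

Every blockade sits at a point $(x_j+x_k)/2$ with $j\leq k$. A triple collision there would require $x_j-x_i=x_n-x_k$ for some $i<j$ and $n>k$, which has probability zero. Since speeds are bounded and $x_k\to\infty$, the process is almost surely well defined.

\begin{lemma}\label{lem:thin}
A TCBA with parameters $(a,b,\alpha,p)$ has the same value of $q$ as a TCBA with some atomless spacing law and parameters $(a,b',0,p')$, where
\[
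b'=(1-\alpha)b\qquad\text{and}\qquad p'=\frac{(1-\alpha)p}{1-\alpha p}.
\]
\end{lemma}

\begin{proof}
Erase every inert blockade. This does not change the trajectory of any arrow. Two arrows that meet now generate a blockade with probability $b'$. Each initial particle is retained independently with probability $1-\alpha p>0$. The retained types are i.i.d., symmetric, and independent of the retained positions, with blockade probability $p'$. The new spacings are i.i.d.\ sums of a positive geometric number of old spacings, so their law is atomless.
\end{proof}

\subsection{Organization}

Section~\ref{sec:recursion} establishes \eqref{eq:id}, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\section{Recursion}\label{sec:recursion}

Throughout this section $\alpha=0$. Write $[j,k]$ for the system started from $\bullet_j,\dots,\bullet_k$ alone, with the same instructions. It is empty if $k<j$. Up to translation, these systems have a law that depends only on $k-j$ and is invariant under reflection, and disjoint ranges of indices give independent systems.

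Particles never pass one another, and nothing catches an arrow from behind. Hence arrows act as \emph{shields}: as long as $\Lt_k$ is alive, the particles with index at most $k$ and those with index greater than $k$ evolve as two separate systems. The mirror statement holds for right arrows.

We call $[j,k]$
\begin{itemize}
\item a \emph{left segment} if $\bullet_k$ is the one and only left arrow that survives in $[j,k]$;
\item a \emph{right segment} if $\bullet_j$ is the one and only right arrow that survives in $[j,k]$;
\item a \emph{blockade segment} if $j=k$ and $\bullet_j$ is a blockade, or if $\Rt_j$ and $\Lt_k$ meet in $[j,k]$ and generate a blockade.
\end{itemize}
Let $j\leq n\leq\infty$ and $y<x_j$. The particles of $[j,n]$ that reach $y$ are its surviving left arrows, and they arrive in order of index. By shielding, for $j\leq k\leq n$,
\begin{equation}\label{eq:first}
\bullet_k\text{ is the first particle of }[j,n]\text{ to reach }y
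\iff [j,k]\text{ is a left segment}.
\end{equation}
At the time of this first arrival, nothing else remains of $[j,k]$, and $[k+1,n]$ has been evolving undisturbed.

Fix $z\in(0,1)$. Let $N$ be independent of everything else, with $\P(N\geq n)=z^n$ for $n\geq0$. Unless another system is named, events now refer to $[1,N]$, and those that mention $\bullet_k$ include the condition $N\geq k$. Let $V$ be the event that $0$ is visited, and define
\begin{align*}
f&:=\sum_{n\geq1}z^n\,\P([1,n]\text{ is a left segment}),\\
d&:=\sum_{n\geq2}z^n\,\P(\Rt_1\text{ and }\Lt_n\text{ meet in }[1,n]),\\
h&:=\sum_{n\geq1}z^n\,\P([1,n]\text{ is a blockade segment})=pz+bd.
\end{align*}
The last equality holds because the event that two arrows meet is independent of the instruction for that pair. By \eqref{eq:first} and monotone convergence,
\begin{equation}\label{eq:limit}
f=\P(V)\leq z<1\qquad\text{and}\qquad f\uparrow q\ \text{ as }z\uparrow1.
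\end{equation}

Conditional on $N\geq k$ and on $[1,k]$, the remainder $[k+1,N]$ viewed from $x_k$ is a fresh copy of $[1,N]$. This \emph{renewal} gives the probability that $[1,N]$ consists of a prescribed succession of segments followed by a remainder with a prescribed property. After summing over lengths, each left or right segment contributes a factor $f$, each blockade segment a factor $h$, and the remainder the probability of its property. In every use below, the endpoints of the segments are determined by the dynamics, so the events being summed are disjoint.

\begin{lemma}\label{lem:fates}
Let $H$ be the event that $\bullet_1$ is a right arrow that hits a blockade, original or generated. Then
\begin{align}
\sigma&:=\P(\bullet_1\text{ is a right arrow and survives})=(1-z)\frac{f}{1-f},\label{eq:sigma}\\
r&:=\P(H\cap V^c)=fh(1-f),\label{eq:r}\\
s&:=\P(H\cap V)=\tfrac12f^2h.\label{eq:s}
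\end{align}
\end{lemma}

\begin{proof}[Proof of \eqref{eq:sigma}]
Conditioning on $N$ and reflecting shows that $\sigma$ is the probability that $N\geq1$ and $\bullet_N$ is a surviving left arrow. By repeated use of \eqref{eq:first}, this happens exactly when $[1,N]$ consists of $m\geq1$ left segments and an empty remainder. Thus $\sigma=\sum_{m\geq1}f^m(1-z)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:r} and \eqref{eq:s}]
By shielding, the blockades that ever appear in $[1,N]$ correspond exactly to the blockade segments $[j,k]$ with $k\leq N$. Consider one with $j>1$. Its blockade sits at $y=(x_j+x_k)/2$. Until the blockade is hit, $[1,j-1]$ and $[k+1,N]$ evolve undisturbed, and the first arrow from either system to reach $y$ hits it. By \eqref{eq:first} and its mirror image, that arrow is $\Rt_1$ if and only if $[1,j-1]$ is a right segment and one of the following holds:
\begin{enumerate}
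\item[(i)] $[k+1,N]$ does not begin with a left segment;
\item[(ii)] $[k+1,N]$ begins with a left segment $[k+1,n]$, and $x_j-x_1<x_n-x_k$.
\end{enumerate}
After this collision nothing remains of $[1,k]$, and $[k+1,N]$ continues undisturbed. So $V$ fails in case (i) and occurs in case (ii). Renewal applied to (i) gives \eqref{eq:r}.

For (ii), consider the measure
\[
\mu(\,\cdot\,):=\sum_{n\geq1}z^n\,\P([1,n]\text{ is a left segment},\ x_n\in\cdot\,),
\]
which is atomless and has mass $f$. The distance $x_j-x_1$ spans the right segment and the spacing after it, while $x_n-x_k$ spans the left segment and the spacing before it. For fixed $j,k,n$, these two pieces and $[j,k]$ are independent. Reflecting the first piece and summing over the three lengths gives
\[
s=h\cdot(\mu\otimes\mu)\{(u,v)\colon u<v\}=\tfrac12f^2h.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:partition}
It holds that
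\begin{align}
\tfrac12(1-p)z&=\sigma+r+s+\bigl(1-\tfrac a2\bigr)d,\label{eq:right}\\
1-f&=(1-z)+\sigma+r+cd(1-f)+h(1-f^2).\label{eq:novisit}
\end{align}
\end{lemma}

\begin{proof}[Proof of \eqref{eq:right}]
The left side is the probability that $\bullet_1$ is present and is a right arrow. Such an arrow survives, hits a blockade, or is destroyed on meeting a left arrow. By shielding, it meets $\Lt_n$ in $[1,N]$ exactly when $N\geq n$ and the two meet in $[1,n]$. That meeting destroys it with probability $1-a/2$. Summing over $n$ gives the last term.
\end{proof}

\begin{proof}[Proof of \eqref{eq:novisit}]
We partition $V^c$. The origin is visited if $\bullet_1$ is a left arrow, or if it is a right arrow destroyed by a left arrow that survives the collision. Otherwise, exactly one of the following occurs.
\begin{itemize}
\item $N=0$. This contributes $1-z$.
\item $\Rt_1$ survives. Nothing passes it, so this contributes $\sigma$.
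\item $\Rt_1$ hits a blockade. This contributes $r$.
\item $\Rt_1$ meets some $\Lt_k$ and they leave nothing behind. Only $[k+1,N]$ remains, so by renewal this contributes $cd(1-f)$.
\item $[1,N]$ begins with a blockade segment. The first arrow to reach the blockade is destroyed with it. By \eqref{eq:first}, the origin is then visited exactly when the remainder begins with two consecutive left segments. This contributes $h(1-f^2)$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:id}
If $\alpha=0$, then \eqref{eq:id} holds for all $z\in(0,1)$.
\end{proposition}

\begin{proof}
Put $\eps=(1-z)/(1-f)^2$, so that $\sigma=\eps f(1-f)$. Substitute Lemma~\ref{lem:fates} into Lemma~\ref{lem:partition}. Dividing \eqref{eq:novisit} by $1-f$ gives
\begin{equation}\label{eq:one}
1=\eps+cd+h(1+2f).
\end{equation}
Doubling \eqref{eq:right} and adding $pz=h-bd$ gives
\[
z=2\eps f(1-f)+(1+c)d+h(1+2f-f^2).
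\]
Subtract this from \eqref{eq:one} and use $1-z=\eps(1-f)^2$. The result is $d=f^2w$, where $w:=h+\eps$. The relations $h=pz+bd$ and \eqref{eq:one} now read
\[
w(1-bf^2)=pz+\eps\qquad\text{and}\qquad w(1+2f+cf^2)=1+2\eps f.
\]
Hence $(1-bf^2)(1+2\eps f)=(pz+\eps)(1+2f+cf^2)$. Collecting the terms containing $\eps$ on the right yields \eqref{eq:id}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
For any TCBA, let
\[
g(v):=1-p-2(1-\alpha)pv-(1-\alpha)\bigl((1-a)p+b(1-p)\bigr)v^2.
\]
We claim that
\begin{equation}\label{eq:sign}
g(q)\geq0,\qquad\text{with equality if }q<1.
\end{equation}
Suppose first that $\alpha=0$. Then $g(v)=1-bv^2-p(1+2v+cv^2)$, so by \eqref{eq:limit} the left side of \eqref{eq:id} tends to $g(q)$ as $z\uparrow1$. The right side is positive, and tends to zero if $q<1$. Thus Proposition~\ref{prop:id} gives \eqref{eq:sign}, for every atomless spacing law. For general $\alpha$, the change of parameters in Lemma~\ref{lem:thin} preserves $q$ and divides $g$ by the positive constant $1-\alpha p$, since $1-p'=(1-p)/(1-\alpha p)$. So \eqref{eq:sign} always holds.

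The denominator in \eqref{eq:pc} equals $1+(2+c)(1-\alpha)>1$, so $0<p_*<1$. Moreover,
\[
g(1)=\bigl(4-3\alpha-(a+b)(1-\alpha)\bigr)(p_*-p).
\]

If $p\leq p_*$, then $g(0)>0$ and $g(1)\geq0$. As $g$ is concave, it is positive on $[0,1)$, and \eqref{eq:sign} forces $q=1$.

If $p>p_*$, then $g(1)<0\leq g(q)$. Therefore $q<1$, and \eqref{eq:sign} gives $g(q)=0$. The coefficients of $v$ and $v^2$ in $g$ are both negative, so $q$ is its only nonnegative root. The quadratic formula gives \eqref{eq:q}. Together the two cases show that $p_c=p_*$.
\end{proof}

\end{document}
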